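\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}

\title{Low field hysteresis and the Rayleigh law in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the small hysteresis loops of the zero temperature random-field Ising model after demagnetization. We prove the Rayleigh law, up to a reversible term that is even in the field, in every dimension $d$ and for every width $R$ of the Gaussian disorder. The proof gives exact expressions for the initial susceptibility $a$ and the hysteretic coefficient $b$, and an error bound independent of the system size. Both coefficients are positive at all $R$, and under an additional condition on the protocol we show that they have a peak. The derivation requires that the demagnetizing amplitudes avoid the even multiples of the exchange coupling $J$, and this requirement cannot be dropped. At strong disorder, a perfect demagnetization from saturation yields the Rayleigh law in $d=2$, but in $d\ge3$ it produces an additional reversible term of relative size $(J/R)^7$.
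\end{abstract}

\maketitle

\section{Introduction}

The response of a ferromagnet to a weak field depends on how the sample was prepared. The usual reference is the demagnetized state, which is left behind by an alternating field whose amplitude slowly decays to zero. This state is selected by a long sequence of irreversible events, so that equilibrium methods say little about it.

The loops measured around it nevertheless have a simple form, discovered by Lord Rayleigh \cite{RAY-87,Bertotti}. For a cycle of amplitude $H^*$, the upper and lower branches and the enclosed area are
\begin{equation}\label{eq:ray}
M=(a+bH^*)H\pm\frac b2\,(H^{*2}-H^2),\qquad W=\frac43\,bH^{*3},
\end{equation}
and the initial magnetization curve is $M=aH+bH|H|$. The same coefficient $b$ thus controls the losses and the curvature of the initial curve. Equation~(\ref{eq:ray}) is obtained for independent bistable units with uniformly distributed thresholds \cite{PRE-35,Bertotti}, and for a rigid wall in a random potential \cite{NEE-42}. It also follows from return-point memory, if the branches are assumed to be smooth functions of the reversal fields \cite{LAN-17}. None of these arguments starts from interacting spins.

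A microscopic setting is provided by the zero temperature random-field Ising model (RFIM) \cite{SET-93}. Simulations in $d=3$ show that its saturation loop develops a jump when the disorder width $R$ falls below a critical value $R_c$ \cite{PER-99}. Dante, Durin, Magni and Zapperi \cite{DAN-02} solved the demagnetization of the RFIM chain, derived Eq.~(\ref{eq:ray}), and found a peak in $a$ and $b$ as functions of $R$. Colaiori, Gabrielli and Zapperi \cite{COL-02} extended the recursion relations to the Bethe lattice and integrated them numerically. They observed the Rayleigh law above $R_c$, and different curvatures $b^+\ne b^-$ for the two signs of the field below it. Both works rely on a lattice without closed paths. In $d\ge2$ the demagnetized state has been studied by simulations \cite{DAN-02,ZAP-02,CAR-03,ALA-05}, and Refs.~\cite{DAN-02,ZAP-02} concluded that the Rayleigh law is restricted to $R>R_c$. Rigorous results are available for the saturation loop \cite{DIN-24} but, to our knowledge, not for the demagnetized state.

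Here, we derive the Rayleigh law in any dimension and at any disorder, without solving the demagnetization process. We first show that a spin can take part in a narrow closed loop only if its random field lies close to one of a few special values. At low amplitude these spins are rare, and the response is due to single spins and to pairs. This gives Eq.~(\ref{eq:ray}), apart from an offset $M_\infty$ and a reversible term $cH^2$, for all slowly decaying amplitudes that avoid the values $2J,4J,\dots$, where $J$ is the exchange coupling. The main results are Eqs.~(\ref{eq:abc}) and (\ref{eq:main})--(\ref{eq:area}). Next, we let the amplitude pass continuously through the excluded values and solve the problem at strong disorder. The Rayleigh law survives in $d=2$, while in $d\ge3$ it is violated by a small term, given in Eqs.~(\ref{eq:perfect}) and (\ref{eq:kappa}).

\section{The random field Ising model}

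We consider a lattice of coordination number $z$ in which any oriented bond can be mapped onto any other by a symmetry. This covers the hypercubic lattice ($z=2d$), infinite or in a periodic cube, as well as the triangular, honeycomb and Bethe lattices. The spins $s_i=\pm1$ have energy
\begin{equation}
{\cal H}=-J\sum_{\langle i,j\rangle}s_is_j-\sum_i(H+h_i)s_i,
\end{equation}
where $J>0$ and the $h_i$ are independent with density $\rho$. Our main example is the centered Gaussian with standard deviation $R$. Each spin aligns with its local field, so that a spin with $k$ neighbors up points up if and only if
\begin{equation}\label{eq:tau}
H>\tau_{i,k}\equiv x_k-h_i,\qquad x_k\equiv(z-2k)J,\qquad k=0,\dots,z .
\end{equation}
Consecutive \emph{switching fields} $\tau_{i,k}$ of a site differ by $2J$. The magnetization $M$ is the disorder average of the spin $s_0$ at the origin. On the infinite hypercubic lattice it equals the spatial average, by ergodicity.

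In a \emph{sweep} we start from a stable state $s$, set the field to $H$ and update all spins in parallel, repeatedly. Each spin flips at most once, after a finite number of steps, and we call the final state $T_Hs$. If the field was raised, $T_Hs$ is the smallest state $s'\ge s$ with no unstable down spin, and symmetrically if it was lowered. Stopping at intermediate fields therefore has no effect. We will use three known properties \cite{MID-92,SET-93,DHA-97}.

\emph{No passing:} $T_Hs$ is nondecreasing in $s$, in $H$ and in each $h_i$.

\emph{Abelian property:} the order of the flips is irrelevant. In particular, if some spins are held at their final values from the beginning of a sweep, the final values of the others do not change.

\emph{Return-point memory:} if $s'=T_{H'}s$, with $s$ stable at $H$, and $H''$ lies between $H$ and $H'$, then $T_{H'}T_{H''}s'=s'$.

\section{Narrow minor loops}\label{sec:narrow}

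Shukla observed that on the chain and on the Bethe lattice neighboring spins flip back in reverse order when the field is reversed by less than $2J$ \cite{SHU-00,SHU-01}. We show that the same is true for closed loops on any lattice.

Consider a closed loop, $s^+=T_{H_+}s^-$ and $s^-=T_{H_-}s^+$, with $0<H_+-H_-\le2J$. We call a spin \emph{active} if it differs in $s^-$ and $s^+$, and \emph{frozen} otherwise. An active spin $i$ flips at some step $u_i$ of the upward sweep and at some step $v_i$ of the downward sweep. Let $B_i$ be the set of its active neighbors $j$ with $u_j<u_i$, and $B_i'$ the set of those with $v_j\ge v_i$. These are the active neighbors that are up just before the first and the second flip of $i$. If $k_i$ and $k_i'$ are the total numbers of up neighbors at these two moments, we have $\tau_{i,k_i}<H_+$ and $\tau_{i,k_i'}\ge H_-$. Hence
\begin{equation}
2J\,(|B_i'|-|B_i|)=\tau_{i,k_i}-\tau_{i,k_i'}<2J,
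\end{equation}
that is, $|B_i'|\le|B_i|$.

It follows by induction on $u_i$ that $B_i=B_i'$. Indeed, if $j\in B_i$, then $i\notin B_j$, and $B_j=B_j'$ by the induction hypothesis. Thus $v_i<v_j$ and $j\in B_i'$. This gives $B_i\subset B_i'$, and the bound on the sizes gives equality.

Each active spin therefore flips in both directions with the same number $k_i$ of up neighbors, and it has a \emph{threshold} inside the loop,
\begin{equation}\label{eq:thr}
t_i\equiv\tau_{i,k_i}\in[H_-,H_+).
\end{equation}
We draw an arrow $j\to i$ when $j\in B_i$, and call $j$ a predecessor of $i$ and $i$ a successor of $j$. The arrows form no cycles, since $u$ increases along them. Every bond between active spins has an arrow, since otherwise we would have both $v_j<v_i$ and $v_i<v_j$.

Now let the field vary arbitrarily in $[H_-,H_+]$, starting from $s^\pm$. By no passing the frozen spins never move. The active spins obey the rule
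\begin{equation}\label{eq:rule}
\left\{\begin{array}{l}
\text{$i$ flips up when $H>t_i$ and all its predecessors are up,}\\
\text{$i$ flips down when $H\le t_i$ and all its successors are down.}
\end{array}\right.
\end{equation}
To see this, suppose that the predecessors of every active up spin are up, as is the case in $s^\pm$. An active down spin then has at most $k_i$ up neighbors, with equality exactly when all its predecessors are up. With fewer it cannot flip, because $t_i+2J\ge H_+$. The argument for an up spin is symmetric, and the flips allowed by Eq.~(\ref{eq:rule}) preserve our assumption.

Different clusters (connected components) of active spins thus evolve independently. A single spin is reversible, $s_i=\mathrm{sign}(H-t_i)$, and so are both spins of a pair $i\to j$ with $t_i<t_j$. A pair $i\to j$ with $t_i>t_j$ is a \emph{relay}: its two spins flip up together at $\alpha=t_i$ and down together at $\beta=t_j$.

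\section{Demagnetization}\label{sec:dem}

We start with all spins down and apply the fields $H_n=(-1)^nK_n$, with $K_0>K_1>\dots\to0$. Let $s^n$ be the state at $H_n$. By return-point memory, $s^n$ and $s^{n+1}$ form a closed loop. We denote its active set by $A_n$, and the open interval between $H_n$ and $H_{n+1}$ by $I_n$. The sets $A_n$ decrease with $n$. Once $K_n\le J$, Eq.~(\ref{eq:rule}) shows that $A_{n+1}$ inherits the arrows and thresholds of $A_n$. By Eq.~(\ref{eq:thr}), each spin is eventually frozen with probability one. The limit $s^\infty$ is the demagnetized state, and we call its magnetization $M_\infty$.

We assume that there is a field scale $0<\delta\le J$ such that:

(i) $|\rho'|\le\rho/\delta$ and $|\rho''|\le\rho/\delta^2$ on each interval $|h-x_k|\le\delta$;

(ii) $K_0\ge\delta$, and $1/K_{n+1}-1/K_n\le1/\delta$ for all $n$;

(iii) $|K_n-2pJ|\ge\delta$ for all $n$ and all integers $p\ge1$.

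\noindent
For a Gaussian, (i) holds whenever $\delta\le\min\{J,R^2/[(z+1)J]\}$. Conditions (ii) and (iii) hold for some $\delta$ if $K_n-K_{n+1}=O(K_n^2)$ and no amplitude is exactly an even multiple of $J$. The steps can be arbitrarily small at fixed $\delta$, as long as the windows in (iii) are skipped. In particular, the conditions allow an infinitely slow demagnetization from any $K_0<2J$. The exact solutions of Refs.~\cite{DAN-02,COL-02} start from $K_0=J$.

Condition (iii) hides the small thresholds from the previous history. Suppose that $K_n<\delta$ and $\tau_{i,k}\in I_n$, and vary $h_i$ so that $\tau_{i,k}$ moves within $I_n$. This switching field crosses none of the values $H_0,\dots,H_{n+1}$, because they lie outside $I_n$. The other switching fields of the site stay within $\delta$ of a nonzero multiple of $2J$, and by (iii) they do not cross these values either. Hence \emph{all the sweeps up to $H_{n+1}$ are unchanged, together with $A_n$ and its arrows.}

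Let $E$ be an event that is determined by $A_n$ and its arrows, and that implies $0\in A_n$. Writing $K=K_n$ and using (i), we obtain
\begin{align}
\Prob(E)&=\sum_k\Prob(E\,|\,h_0=x_k)\int_{I_n}\rho(x_k-t)\,dt\nonumber\\
&=|I_n|\sum_k\rho(x_k)\,\Prob(E\,|\,h_0=x_k)\,[1+O(K/\delta)].\label{eq:palm}
\end{align}
The same formula holds for two active sites, with one integral for each. Note that $K\le|I_n|\le2K$. Unless stated otherwise, $C$ and $O(\cdot)$ involve only numerical constants, independent of the lattice, its size, $\rho$ and the protocol.

We can now define the Rayleigh parameters. Let $1$ be a neighbor of the origin, and set
\begin{equation}
\begin{aligned}
\pi_k&=\Prob(0\in A_n\text{ for all }n\;|\;h_0=x_k),\\
\omega_{kl}&=\Prob(0,1\in A_n\text{ for all }n,\text{ and }0\to1\;|\;h_0=x_k,\ h_1=x_l).
\end{aligned}
\end{equation}
These are the probabilities that a spin, or a pair, with zero threshold stays active during the whole demagnetization. We put
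\begin{equation}\label{eq:abc}
\left\{\begin{array}{l}
a=2\sum_k\rho(x_k)\,\pi_k,\\[2pt]
b=4zw,\qquad w\equiv\sum_{k,l}\rho(x_k)\rho(x_l)\,\omega_{kl},\\[2pt]
c=-\sum_k\rho'(x_k)\,\pi_k .
\end{array}\right.
\end{equation}

We also need the corresponding quantities for the small clusters of a given loop $n$. Under the same conditioning, let $\tilde\pi_k$ be the probability that $\{0\}$ is a cluster of $A_n$, and $\tilde\omega_{kl}$ the probability that $\{0,1\}$ is a cluster with $0\to1$. We define $\tilde w$ as $w$, with $\tilde\omega$ in place of $\omega$. Finally, let $P_2=\Prob(0,1\in A_n)$, and let $P_3$ be the largest probability that a given path of three sites lies in $A_n$. There is a numerical constant $C_0$ such that, for $K\le\delta/(C_0z)$,
\begin{equation}\label{eq:bounds}
P_2\le CwK^2,\qquad P_3\le CwK^3/\delta,\qquad \tilde w=w\,[1+O(zK/\delta)].
\end{equation}
In addition,
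\begin{equation}\label{eq:ba}
b\le Cza/\delta .
\end{equation}
These bounds are derived in Appendix~\ref{app:bounds}. They show that triples are rare compared with pairs, however rare the pairs may be.

\section{Rayleigh law}\label{sec:ray}

We fix $H^*\le\delta/(2C_0z)$, with $C_0\ge2$, and apply to the demagnetized state any field history with $|H|\le H^*$. Let $n$ be the last index with $K_{n+1}\ge H^*$. By (ii),
\begin{equation}\label{eq:K}
H^*\le K_{n+1}<K\le H^*/(1-2H^*/\delta)\le2H^*.
\end{equation}
The end of the demagnetization and the subsequent history both take place inside loop $n$, so that Sec.~\ref{sec:narrow} applies.

The origin lies on fewer than $2z^2$ paths of three sites. It therefore belongs to a cluster of three or more spins with probability $O(zbK^3/\delta)$. In all other cases it is frozen, reversible, or part of a relay, and
\begin{equation}\label{eq:split}
M-M_\infty=2\int_0^Hg(t)\,dt+\iint_{\beta<\alpha}\mu(\alpha,\beta)\,(\gamma_{\alpha\beta}-\gamma^0_{\alpha\beta})\,d\alpha\,d\beta+O(zbK^3/\delta).
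\end{equation}
Here $\gamma_{\alpha\beta}=\pm1$ is the present state of a relay and $\gamma^0_{\alpha\beta}$ is its state after demagnetization. All thresholds range over $I_n$, and their densities are
\begin{align}
\mu(\alpha,\beta)&=2z\sum_{k,l}\tilde\omega_{kl}\,\rho(x_k-\alpha)\rho(x_l-\beta),\\
g(t)&=\sum_k\tilde\pi_k\,\rho(x_k-t)+z\sum_{k,l}\tilde\omega_{kl}\Big[\rho(x_k-t)\int_{t'>t}\rho(x_l-t')\,dt'\nonumber\\
&\hspace{5.2cm}+\rho(x_l-t)\int_{t'<t}\rho(x_k-t')\,dt'\Big].\label{eq:g}
\end{align}

We first evaluate $g(0)$. If $t_0=0$ and the cluster of the origin has at most two spins, the origin stays active forever exactly when it is reversible. Thus $g(0)$ and $a/2$ differ only through larger clusters, and Eq.~(\ref{eq:palm}) gives $g(0)=a/2+O(zbK^2/\delta)$.

Next we consider the dependence on $t$. The two integration ranges in Eq.~(\ref{eq:g}) add up to $I_n$. The pair term is then $z\tilde w|I_n|[1+O(K/\delta)]$, and it varies with $t$ only by $O(bK^2/\delta)$. The single spin term changes between $0$ and $t$ by $-t\sum_k\rho'(x_k)\tilde\pi_k+O(aK^2/\delta^2)$, because $\tilde\pi_k\le\pi_k$. Moreover, Eq.~(\ref{eq:palm}) gives $\sum_k\rho(x_k)(\pi_k-\tilde\pi_k)\le CzP_2/K\le CbK$, so that by (i) the slope is $c+O(bK/\delta)$. Collecting these estimates, we find
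\begin{equation}\label{eq:gfinal}
g(t)=\frac a2+ct+O(\epsilon K^2),\qquad\epsilon\equiv\frac a{\delta^2}+\frac{zb}\delta .
\end{equation}

For the relays, Eq.~(\ref{eq:bounds}) gives $\mu=(b/2)[1+O(zK/\delta)]$. By (ii), consecutive amplitudes from $K_n$ on differ by at most $K^2/\delta$. If $\alpha+\beta>K^2/\delta$, the last turning point above $\alpha$ is therefore followed by one below $\beta$, and the relay ends down. In the same way it ends up if $\alpha+\beta<-K^2/\delta$. Hence $\gamma^0_{\alpha\beta}=-\mathrm{sign}(\alpha+\beta)$ outside a region of area $O(K^3/\delta)$. By Eq.~(\ref{eq:K}), replacing $I_n$ with $(-H^*,H^*)$ removes an area of the same order. On the remaining triangle $\mathrm{sign}(\alpha+\beta)$ integrates to zero, and Eq.~(\ref{eq:split}) becomes
\begin{equation}\label{eq:main}
M=M_\infty+aH+cH^2+\frac b2\iint_{-H^*<\beta<\alpha<H^*}\gamma_{\alpha\beta}\,d\alpha\,d\beta+O(\epsilon H^{*3}),
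\end{equation}
where the relays now start from $-\mathrm{sign}(\alpha+\beta)$. For every history at low field, the RFIM thus reduces to a Preisach model \cite{PRE-35} with uniform density.

When the field reaches $H^*$, all the relays in Eq.~(\ref{eq:main}) are up and the integral equals $2H^{*2}$. Lowering the field to $H$ reverses a triangle of area $(H^*-H)^2/2$. The ascending branch is symmetric, and we obtain
\begin{equation}\label{eq:loop}
M=M_\infty+cH^2+(a+bH^*)H\pm\frac b2\,(H^{*2}-H^2)+O(\epsilon H^{*3}).
\end{equation}
The term containing $g$ in Eq.~(\ref{eq:split}) cancels exactly between the two branches, so that the loop area is
\begin{equation}\label{eq:area}
W=\frac43\,bH^{*3}\,[1+O(zH^*/\delta)].
\end{equation}
This is the Rayleigh law. Since the error bounds are uniform, it also holds at every limit point as the system size diverges and the steps go to zero at fixed $\delta$, in either order.

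The terms $M_\infty$ and $cH^2$ record the sign of the initial state. For an even $\rho$ they change sign when the protocol is mirrored, while $a$ and $b$ do not. The initial curve is $M_\infty+aH+cH^2+bH|H|$, with curvatures
\begin{equation}
b^\pm=b\pm c
\end{equation}
on the two sides. This is the asymmetric form found numerically on the Bethe lattice below $R_c$ \cite{COL-02}. We see that the asymmetry is purely reversible and leaves the losses unchanged.

We now turn to the dependence on $R$ for a Gaussian distribution. A spin with $|h_i|>(z+1)J$ is pinned along $h_i$ for all $|H|\le J$. If all the neighbors of the origin are pinned, the origin stays active forever for exactly one choice $h_0=x_k$, where $k$ counts the neighbors pinned up. Likewise, a pair $0\to1$ surrounded by pinned spins stays active for exactly one choice of $(k,l)$. Taking all these neighbors down, with $q=\Prob[h<-(z+1)J]$, we get
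\begin{equation}\label{eq:pos}
a\ge2\rho(x_0)\,q^z>0,\qquad b\ge4z\rho(x_0)\rho(x_1)\,q^{2z-2}>0
\end{equation}
for every $R$. At large $R$ and fixed $z$, the neighbors are all pinned with probability $1-O(J/R)$. Hence $\sum\pi_k$ and $\sum\omega_{kl}$ tend to one, and
\begin{equation}\label{eq:strong}
a\simeq2\rho(0)=\frac{2}{\sqrt{2\pi}\,R},\qquad b\simeq4z\rho(0)^2=\frac{2z}{\pi R^2},
\end{equation}
with relative corrections of order $J/R$. For $z=2$ this agrees with the exact demagnetization curve of the chain \cite{nota}.

For weak disorder we consider the hypercubic lattice and a fixed protocol with $K_0<2J$. We show in Appendix~\ref{app:weak} that
\begin{equation}\label{eq:weak}
\limsup_{R\to0}R^2\ln a\le-\frac{(2J-K_0)^2}2,
\end{equation}
and that the same bound holds for $b$. For $K_0=J$ the right-hand side is the exponent found on the chain \cite{DAN-02}. The restriction on $K_0$ still allows an almost saturating first sweep: in $d=2,3$, any $K_0>2J\sqrt d/(1+\sqrt d)$ reverses a fraction of the spins that tends to one as $R\to0$ \cite{DIN-24}. For fixed protocols with $K_0<2J$, the parameters $a$ and $b$ are thus positive and vanish in both limits, so that they have a peak at intermediate disorder in every dimension.

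\section{Perfect demagnetization in $d\ge2$}\label{sec:perfect}

In a \emph{perfect} demagnetization from saturation \cite{DAN-02}, the amplitude decreases from a large value in infinitesimal steps. This violates (iii). A spin with a small threshold $t$ also has switching fields at $t\pm2J,\,t\pm4J,\dots$, and the amplitude resolves the value of $t$ when it passes through them. We call these passages resonances.

The cubic scaling of the losses is not affected. Consider a Gaussian distribution with any $R$, any decreasing protocol, and a loop with $K_n\le J$. Its two branches can differ at the origin only if the origin and one of its neighbors both have a switching field in $I_n$. Conversely, a pair surrounded by spins pinned down is a relay whenever $\tau_{1,1}<\tau_{0,0}$ are both in $I_n$. By no passing, no configuration contributes a negative area. Therefore
\begin{equation}\label{eq:cubic}
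C_-|I_n|^3\le W\le C_+|I_n|^3,
\end{equation}
with positive constants $C_\pm$ that depend only on $z$, $J$ and $R$.

The shape of the loop can instead change. Consider the infinite hypercubic lattice with Gaussian disorder, and let $R/J$ exceed a constant that depends only on $d$. We prove in Appendix~\ref{app:res} that the limit of perfect demagnetization exists, that $M_\infty=c=0$, and that
\begin{equation}\label{eq:perfect}
M=(a+bH^*)H\pm\frac b2\,(H^{*2}-H^2)-\kappa H|H|+O(H^{*3}).
\end{equation}
The parameters $a$ and $b$ are still given by Eqs.~(\ref{eq:abc}) and (\ref{eq:strong}), while the constant in the error term now depends on $d$, $J$ and $R$. The new coefficient is
\begin{equation}\label{eq:kappa}
\left\{\begin{array}{ll}
\kappa=0 & \text{for }d\le2,\\[4pt]
\displaystyle\frac\kappa b=\frac{(d-1)(d-2)(2d-3)}6\,[2J\rho(0)]^7\,[1+O(J/R)]\quad & \text{for }d\ge3,
\end{array}\right.
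\end{equation}
where the last correction is at fixed $d$.

On the square lattice we thus recover Eq.~(\ref{eq:ray}) with no additional terms. In $d\ge3$ the losses are still $4bH^{*3}/3$ to leading order, but the initial curve is $aH+(b-\kappa)H|H|$. The two usual determinations of $b$ then disagree, which shows that condition (iii) cannot be dropped from Sec.~\ref{sec:ray}. The leading contribution to $\kappa$ comes from a cube of eight spins, driven by a ninth spin attached to one of its corners.

\section{Discussion}

In this paper we have derived the Rayleigh law for the RFIM in arbitrary dimension and at arbitrary disorder. The history at large amplitude may involve large avalanches, but it enters the low field response only through $M_\infty$ and the probabilities $\pi_k$ and $\omega_{kl}$. The susceptibility is due to single spins with a nearly vanishing local field, and the hysteresis to pairs of neighboring spins that hold each other in place.

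This mechanism does not depend on the disorder induced transition. An incomplete demagnetization adds an offset and a reversible even term, and the Rayleigh parameters remain well defined. The simulations of Ref.~\cite{ZAP-02} suggested that $a$ and $b$ vanish at $R_c$. Equations~(\ref{eq:pos}) and (\ref{eq:cubic}) exclude a true zero, although the lower bounds are very small. The resonant term is also small: in $d=3$ its leading order is $\kappa/b\simeq0.2\,(J/R)^7$. It shows, however, that the smoothness assumed in Ref.~\cite{LAN-17} can fail in a model with exact return-point memory.

Several questions remain open. We have no closed form for $\pi_k$ and $\omega_{kl}$ at intermediate disorder. For a perfect demagnetization through the resonances, we have obtained the shape of the loop only at strong disorder, and only Eq.~(\ref{eq:cubic}) at general $R$. The weak disorder limit has been controlled only for fixed protocols with $K_0<2J$. Finally, we have not addressed whether $M_\infty\ne0$ at weak disorder in $d\ge3$, as the simulations indicate.

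\appendix

\section{Derivation of the cluster bounds}\label{app:bounds}

Let $m$ be the first index with $K_m<\delta$. By (ii), $K_{m+1}\ge\delta/3$, so that $I_m$ contains $(-\delta/3,\delta/3)$. Take $n\ge m$ and a site $f\in A_n$ with $t_f=0$. Let $D$ consist of $f$ and of all the sites that can be reached from $f$ along the arrows of $A_m$. We claim that \emph{raising $t_f$ to any value in $(0,\delta/3)$ leaves the states $s^0,\dots,s^{n+1}$ unchanged outside $D$.}

By Sec.~\ref{sec:dem}, nothing changes up to $s^{m+1}$, and $A_m$ keeps its arrows. For the later sweeps we use induction. In an upward sweep, Eq.~(\ref{eq:rule}) shows that the spins outside $D$ evolve independently of $D$, since they have no predecessor in $D$. A downward sweep of the original system ends with $f$ down, because $f\in A_n$, and hence with all of $D$ down. The modified system has a smaller $h_f$, so that by no passing it also ends with $D$ down. By the Abelian property the two systems agree outside $D$. This proves the claim.

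For a finite set $S$ not containing $f$, it follows that
\begin{equation}\label{eq:remove}
\Prob(S\cup\{f\}\subset A_n,\ S\cap D=\emptyset)\le C\,\frac K\delta\,\Prob(S\subset A_n).
\end{equation}
Indeed, let us fix all the random fields except $h_f$. If the event on the left occurs for some $\tau_{f,k}\in I_n$, it occurs for $\tau_{f,k}=0$. By the claim, $S\subset A_n$ then holds for all $\tau_{f,k}\in(0,\delta/3)$. By (i), the ratio of the probabilities of these two ranges of $\tau_{f,k}$ is at most $6e^2K/\delta$. The corresponding ranges of $h_f$ are disjoint for different $k$, and summing over $k$ gives Eq.~(\ref{eq:remove}). The same inequality holds with the arrows reversed in the definition of $D$, as we see by lowering $t_f$.

Consider now an active path of three sites. Since the arrows form no cycles, at most one of the three can be reached from a second and also lead to the third. We can thus remove at least one of the two end points with one of the two versions of Eq.~(\ref{eq:remove}). For a pair we can remove either site. With $P_1=\Prob(0\in A_n)$, we obtain
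\begin{equation}\label{eq:ladder}
P_3\le C(K/\delta)P_2,\qquad P_2\le C(K/\delta)P_1 .
\end{equation}

Let $a_n$ and $w_n$ be defined as in Eq.~(\ref{eq:abc}), but requiring activity only in loop $n$. They decrease to $a$ and $w$ as $n\to\infty$, and Eq.~(\ref{eq:palm}) gives
\begin{equation}\label{eq:P12}
P_1=\tfrac12a_n|I_n|\,[1+O(K/\delta)],\qquad P_2=2w_n|I_n|^2\,[1+O(K/\delta)].
\end{equation}
Inserting these expressions in the second of Eqs.~(\ref{eq:ladder}) and letting $n\to\infty$, we obtain Eq.~(\ref{eq:ba}).

An isolated pair with zero thresholds stays active forever, so that $\tilde w\le w\le w_n$. An active pair that is not isolated extends to one of fewer than $2z$ paths of three sites. Hence
\begin{equation}
(w_n-\tilde w)|I_n|^2\le CzP_3\le C(zK/\delta)\,w_n|I_n|^2 .
\end{equation}
For $K\le\delta/(C_0z)$ with $C_0$ large enough, both $w_n$ and $\tilde w$ are therefore equal to $w[1+O(zK/\delta)]$. Together with Eqs.~(\ref{eq:ladder}) and (\ref{eq:P12}), this yields Eq.~(\ref{eq:bounds}).

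\section{The case of weak disorder}\label{app:weak}

We first bound the mean number $\nu$ of antiparallel bonds per site, with the perimeter argument familiar from bootstrap percolation. We call a site \emph{typical} if $|h_i|<2J-K_0$. A site fails to be typical with probability
\begin{equation}
\eta\le\exp[-(2J-K_0)^2/2R^2].
\end{equation}
For $|H|\le K_0$, a typical spin flips up only with at least $d$ up neighbors, and down only with at most $d$. In a parallel step of an upward sweep, each spin that flips with $k$ up neighbors adds at most $2d-2k$ antiparallel bonds, and the downward case is symmetric. Typical spins thus never increase $\nu$. By translation invariance, a whole sweep increases it by at most $z\eta$.

Let $n_0$ be the first index with $K_{n_0}\le J$; it does not depend on $R$. The lower state of loop $n_0$ is reached after at most $n_0+2$ sweeps. By Sec.~\ref{sec:narrow}, $s^\infty$ is obtained from this state by flipping up a set of active spins that contains all their predecessors. If we flip them in the order of the $u_i$, each has exactly $k_i$ up neighbors, as in the upward sweep. The rest of the demagnetization therefore counts as one more sweep, and in $s^\infty$ we have $\nu\le(n_0+3)z\eta$.

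Now let $h_0=x_d=0$ and suppose that the origin stays active forever. In loop $m$ it has $d$ neighbors that are frozen up or are its predecessors. These lie outside the set $D$ of Appendix~\ref{app:bounds}, with $f=0$, and they are up in $s^n$ for all even $n\ge m$. If we raise $t_0$ to any value in $(0,\delta/3)$, this remains true, while the origin is still down for all odd $n$. In $s^\infty$ the origin then has an antiparallel bond, an event of probability at most $2\nu$. Using (i), we find
\begin{equation}
\rho(0)\,\pi_d\,\frac{\delta}{3e}\le2(n_0+3)z\eta .
\end{equation}
The terms of $a$ with $k\ne d$ add up to at most $2z\rho(2J)$. For small $R$ we can take $\delta=R^2/[(z+1)J]$, and Eq.~(\ref{eq:weak}) follows. The bound for $b$ is then a consequence of Eq.~(\ref{eq:ba}).

\section{Derivation of the resonant term}\label{app:res}

\subsection{Reduction to finite clusters}

We take $K_0>(z+2)J$ and let the largest step tend to zero. A spin that is up at a field $H\le-zJ$ has $h_i>0$, so that it is up in every stable state at $H\ge zJ$. Together with the mirror statement, this shows that $s^n$ lies on the saturation loop as long as $K_n\ge zJ$. We can thus start from the saturation states at amplitude $(z+1)J$.

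We call a site \emph{soft} if $|h_i|<(2z+3)J$. The other spins are pinned along $h_i$ for $|H|\le(z+2)J$. A site is soft with probability $O(J/R)$, where constants may now depend on $d$. By the usual counting of lattice animals, the soft cluster $\Gamma$ of a soft origin has $N$ sites with probability at most $(CJ/R)^{N-1}$. For large $R$ its size thus has an exponential tail, and it is enough to follow the process on $\Gamma$.

On $\Gamma$, the flipping rule at the field $+K$ changes only when the amplitude $K$ crosses a positive $\tau_{i,k}$. We call this an event $i^+$. Similarly, the rule at $-K$ changes at an event $i^-$, when $-K$ crosses a negative $\tau_{i,k}$. Between events the system repeats a closed loop $(s^-,s^+)$. At an event $i^+$ the state $s^+$ is recomputed from $s^-$ with the new rule, and $s^-$ is unchanged by no passing. An event $i^-$ acts symmetrically. For small steps the outcome depends only on the order of the events, so that the limit exists. The limiting process is symmetric under the reversal of all spins and fields, which gives $M_\infty=c=0$.

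We will use two facts about the order of the events.

(a) Consecutive events of the same sign commute, because the state is recomputed from the same starting point with the same final rule.

(b) Suppose that, after a block of consecutive events, all the sites involved are still active. By the Abelian property none of these events has changed $(s^-,s^+)$. This loop is then closed under both the initial and the final rules, and by no passing under any intermediate rule. The block therefore leaves it unchanged in any order.

By (b), $\pi_k$ and $\omega_{kl}$ are well defined, even though the conditioning makes some events simultaneous.

\subsection{Expansion at low field}

We write $h_i=y_i-t_i$, where $y_i$ is a multiple of $2J$ and $|t_i|<J$. For a spin that is active at an amplitude below $J$, $t_i$ is its threshold. The events $i^\pm$ occur at amplitudes $2pJ\pm t_i$, with $p$ an integer; some of them may be vacuous. We fix $H^*<J$ and call a site \emph{marginal} if $|t_i|<H^*$. The events of marginal sites fall inside the windows $|K-2pJ|<H^*$, and all the others fall outside. The loop of amplitude $H^*$ thus depends on the marginal $t_i$ only through the order of the numbers $\pm t_i$.

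Only marginal spins are active in this loop. The probability that $\Gamma$ contains three of them is $O(H^{*3})$, where constants in the expansion in $H^*$ may also depend on $J$ and $R$. We can therefore use Eq.~(\ref{eq:split}), with $\gamma^0_{\alpha\beta}=-\mathrm{sign}(\alpha+\beta)$, keeping in $g$ and $\mu$ only the configurations with at most two marginal sites in $\Gamma$. By (b), the event that all of these are active, with given arrows, does not depend on their thresholds. Hence $\mu=b/2+O(H^*)$. As in Sec.~\ref{sec:ray}, we also have $g(0)=a/2+O(H^{*2})$.

A new dependence on $t=t_0$ can arise only if $\Gamma$ contains a second marginal site $j$. Let $t'=t_j$, and let $f(t,t')$ be one if the origin is active at amplitude $H^*$ and zero otherwise. This function is constant between the lines $t=0$, $t'=0$ and $t'=\pm t$. By (a) it does not jump across $t'=t$, and by (b) it does not jump across $t=0$. It thus takes four values:
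\begin{equation}
\begin{array}{ll}
f_1\ \text{ for }t'>\max(0,-t),\qquad & f_2\ \text{ for }-t<t'<0,\\
f_3\ \text{ for }t'<\min(0,-t), & f_4\ \text{ for }0<t'<-t .
\end{array}
\end{equation}
The integral of $f$ over $|t'|<H^*$ is $H^*(f_1+f_3)$, plus $t(f_2-f_3)$ for $t>0$ or $|t|(f_4-f_1)$ for $t<0$. Its even part is a constant minus $\phi|t|/2$, where
\begin{equation}
\phi=f_1-f_2+f_3-f_4 .
\end{equation}

To obtain $g$ we must subtract the configurations in which $0$ and $j$ form a relay. These occupy a half-plane $t>t'$ or $t<t'$, and give a term linear in $t$. Up to $O(H^{*2})$, the variation of $\rho$ also gives a linear term. Since $g$ is even, we conclude that
\begin{equation}\label{eq:kdef}
g(t)=\frac a2-\kappa|t|+O(H^{*2}),\qquad
\kappa=\frac12\sum_{j\ne0}\sum_{y_0,y_j}\rho(y_0)\rho(y_j)\,\langle\phi\rangle .
\end{equation}
Here $y_0$ and $y_j$ run over the soft values, and the average is over the other random fields. We set $\phi=0$ if $j\notin\Gamma$, and otherwise evaluate $\phi$ for infinitesimal $t$ and $t'$. This changes the coefficient of $|t|$ only through configurations with a third marginal site, that is, by $O(H^*)$. Inserting Eq.~(\ref{eq:kdef}) in Eq.~(\ref{eq:split}), we obtain Eq.~(\ref{eq:perfect}).

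\subsection{Evaluation of $\kappa$}

If $\phi\ne0$, then $f_1\ne f_2$ or $f_3\ne f_4$. The fate of the origin then depends on the sign of $t'$ for $|t'|<|t|$, that is, on the order of the consecutive events $j^+$ and $j^-$. Consider the first window, around $2pJ$ with $p\ge1$, in which the two orders give different loops. If one of the two events left the loop unchanged, by no passing it would also do so after the other, and they would commute. Each of them must therefore change the loop when it comes first.

Let $S^+$ be the new upper state if $j^+$ comes first, and $S^-$ the new lower state if $j^-$ comes first. By the Abelian property, $j$ is down in $S^+$ and up in $S^-$. We define
\begin{equation}
X=\{i:\ S_i^+=-1,\ S_i^-=1\},\qquad Y=\{i:\ S_i^+=1,\ S_i^-=-1\}.
\end{equation}
Both sets lie in $\Gamma$, and $j\in X$. The spins of $X$ are frozen in either order, so that $0\notin X$.

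Let $n_i^\pm$ be the number of up neighbors of $i$ in $S^\pm$. The difference $n_i^--n_i^+$ is the number of neighbors of $i$ in $X$ minus the number in $Y$. A site $i\ne j$ of $X$ is not marginal, and its stability gives $\tau_{i,n_i^+}>2pJ$ and $\tau_{i,n_i^-}<-2pJ$. The site $j$ must be unstable in $S^\pm$ under the old rules, since only its own rule has changed. Hence $\tau_{j,n_j^\pm}=t'\pm2pJ$, and
\begin{equation}\label{eq:deg}
n_j^--n_j^+=2p,\qquad n_i^--n_i^+\ge2p+1\quad(i\in X,\ i\ne j).
\end{equation}
Thus $j$ has at least two neighbors in $X$, and every other site of $X$ has at least three.

The first and the last site of $X$ in lexicographic order are distinct, and each has at most $d$ neighbors in $X$. For $d\le2$ this is a contradiction, so that $\kappa=0$.

For $d\ge3$ we choose a coordinate that is not constant on $X$, and consider the two layers of $X$ where it is extreme. Within its layer each site has at least two neighbors, except possibly $j$, which has at least one. Each layer then contains a cycle, and hence at least four sites. If $|X|=8$, the layers are two plaquettes. One of them does not contain $j$, and each of its sites has a neighbor in the other, so that $X$ is a unit cube. In all cases $|\Gamma|\ge9$. By the counting of lattice animals, the clusters with $|\Gamma|\ge10$ contribute $O[\rho(0)^2(J/R)^8]$ to $\kappa$.

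If $|\Gamma|=9$, then $\Gamma$ consists of the cube and the origin. Since $j$ has three neighbors in $X$, Eq.~(\ref{eq:deg}) requires $p=1$ and one neighbor in $Y$. This neighbor is the origin, which touches no other site of the cube. Let $\theta_{i,r}$ be the switching field of $i$ when $r$ of its neighbors in $\Gamma$ are up. The conditions found above read
\begin{equation}\label{eq:cube}
\theta_{j,1}=2J+t',\qquad 2J<\theta_{i,0}<4J\quad\text{for the other seven corners.}
\end{equation}
The origin can be active at low field, with the cube frozen, only if $\theta_{0,0}=t$ or $\theta_{0,1}=t$.

Conversely, assume Eq.~(\ref{eq:cube}) and $\theta_{0,0}=t$. Above the window around $2J$, the origin follows the field, $j$ follows the origin, and the rest of the cube follows $j$. All nine spins are then active. Three events in the window matter: $j^+$ at $2J+t'$, $j^-$ at $2J-t'$, and $0^-$ at $2J-t$. If $j^+$ comes first, the cube freezes down and the origin stays active. If $j^-$ comes first, the cube freezes up, and the origin freezes up at $0^-$. If $0^-$ comes first, all nine spins freeze up. Thus $f_1=1$ and $f_2=f_3=f_4=0$, so that $\phi=1$. The case $\theta_{0,1}=t$ is the mirror image, with $f_3=1$ and again $\phi=1$.

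It remains to count these configurations. There are $z$ choices for $j$, and
\begin{equation}
N_d=8\binom d3-4\binom{d-1}2=\frac23(d-1)(d-2)(2d-3)
\end{equation}
unit cubes that contain $j$ but not the origin. Once the surrounding pinned spins are given, $y_j$ is fixed, $y_0$ has two possible values, and each of the other seven random fields must lie in an interval of length $2J$. The surrounding sites are all pinned with probability $1-O(J/R)$. Equation~(\ref{eq:kdef}) then gives
\begin{equation}
\kappa=zN_d\,\rho(0)^2\,[2J\rho(0)]^7\,[1+O(J/R)],
\end{equation}
and dividing by the value of $b$ in Eq.~(\ref{eq:strong}) we obtain Eq.~(\ref{eq:kappa}).

\end{document}
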